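# Sharp expectations and Gaussian fluctuations for the volume and Euler characteristic of random submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random submanifolds of arbitrary codimension in a closed manifold, defined either by Riemannian random waves or by random real holomorphic sections. Letendre computed the leading term of their mean volume and mean Euler characteristic. For random waves, we show that the error in his formulas is governed by the remainder in Weyl's law. Removing this contribution doubles the power saving, and the new error is optimal. In both settings we then obtain variance asymptotics with a positive constant, bounds of Gaussian order for all moments, a strong law of large numbers and a Berry–Esseen theorem. These results hold jointly for all Lipschitz–Killing curvatures, with no assumption on the geodesic flow. For the Euler characteristic, the Berry–Esseen rate is optimal.

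## 1. Introduction

Since Kac [Kac] counted the real roots of a random polynomial, mean values have been computed for many geometric invariants of random zero sets. Bérard [Bér] and Zelditch [Zel] treated the nodal volume of random combinations of Laplace eigenfunctions. Kostlan [Kos] and Bürgisser [Bür] treated the volume and Euler characteristic of random real projective varieties. Letendre [Let] obtained the asymptotics of both means on any ambient manifold and in any codimension. Here we sharpen his Riemannian estimates, and we describe the random variables themselves in both of his settings.

We first recall these settings. Throughout, $1\le r\le n$ and $m=\lfloor (n-r)/2\rfloor$.

*Riemannian setting.* Let $(M,g)$ be a closed Riemannian manifold of dimension $n$. Let $V_\lambda$ be the sum of the eigenspaces of the Laplacian with eigenvalues in $[0,\lambda]$, and let $N_\lambda=\dim V_\lambda$. We denote by $Z$ the common zero set of $r$ independent standard Gaussian vectors of $V_\lambda$, and we set $\tau=\sqrt\lambda$. In Theorem 1.2 we also allow the window $[\kappa\lambda,\lambda]$, for a fixed $\kappa\in[0,1)$.

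*Real algebraic setting.* Let $\mathcal X$ be a complex projective manifold of dimension $n$, with a positive Hermitian line bundle $\mathcal L$ and a holomorphic Hermitian bundle $\mathcal E$ of rank $r$. All these data are defined over the reals, and $M=\mathbb R\mathcal X$ is non-empty. The metric $g$ is induced by the curvature of $\mathcal L$, normalized as in [Let, §2.6]. We denote by $Z$ the real zero set of a standard Gaussian vector of $\mathbb RH^0(\mathcal X,\mathcal E\otimes\mathcal L^d)$, and we set $\tau=\sqrt d$.

Let
$$A_{n,r}=\frac{\operatorname{Vol}(\mathbb S^{n-r})}{\operatorname{Vol}(\mathbb S^n)},\qquad B_{n,r}=(-1)^m\,\frac{\operatorname{Vol}(\mathbb S^{n-r+1})\operatorname{Vol}(\mathbb S^{r-1})}{\pi \operatorname{Vol}(\mathbb S^n)\operatorname{Vol}(\mathbb S^{n-1})}.$$
In the Riemannian setting, [Let, Thms 1.1 and 1.2] state that
$$\begin{aligned}\mathbb E[\operatorname{Vol}(Z)]&=A_{n,r}\operatorname{Vol}(M)\Big(\frac{\lambda}{n+2}\Big)^{r/2}+O\big(\lambda^{\frac{r-1}2}\big),\\ \mathbb E[\chi(Z)]&=B_{n,r}\operatorname{Vol}(M)\Big(\frac{\lambda}{n+2}\Big)^{n/2}+O\big(\lambda^{\frac{n-1}2}\big),\end{aligned}\tag{1.1}$$
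the second formula being for $n-r$ even. Let $\gamma_0=(4\pi)^{-n/2}/\Gamma(1+\frac n2)$ be the constant in Weyl's law.

**Theorem 1.1.** *Let $(M,g)$ be a closed Riemannian manifold, and define $\lambda_*$ by $N_\lambda=\gamma_0\operatorname{Vol}(M)\lambda_*^{n/2}$. As $\lambda\to+\infty$,*
$$\mathbb E[\operatorname{Vol}(Z)]=A_{n,r}\operatorname{Vol}(M)\Big(\frac{\lambda_*}{n+2}\Big)^{r/2}+O\big(\lambda^{\frac r2-1}\big)$$
*and, if $n-r$ is even,*
$$\mathbb E[\chi(Z)]=\frac{B_{n,r}}{\gamma_0(n+2)^{n/2}}\,N_\lambda+O\big(\lambda^{\frac n2-1}\big).$$
*On the round sphere, neither $O$ can be replaced by $o$.*

Thus each error in (1.1) is, to first order, an explicit multiple of the Weyl remainder. These errors are therefore attained on spheres, and they improve to $o(\cdot)$ when the periodic geodesics have measure zero.

To study fluctuations, we treat the volume and the Euler characteristic as members of one family. Let $R_Z$ be the Riemann tensor of $Z$, seen as a double form as in [Let, §4]. The Lipschitz–Killing curvature measures of $Z$ are
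$$\mathcal K_j(Z)=\frac1{(2\pi)^jj!}\operatorname{Tr}\big(R_Z^{\wedge j}\big)\,|dV_Z|,\qquad 0\le j\le m.$$
The mass of $\mathcal K_0(Z)$ is $\operatorname{Vol}(Z)$. If $n-r$ is even, the mass of $\mathcal K_m(Z)$ is $\chi(Z)$. For $\phi=(\phi_0,\dots,\phi_m)\in\mathcal C^\infty(M,\mathbb R^{m+1})$, we set
$$X_\tau(\phi)=\sum_{j=0}^m\tau^{n-r-2j}\int_M\phi_j\,d\mathcal K_j(Z).$$
We write $\|\cdot\|_p$ for the norm in $L^p(\mathbb P)$, and $\Phi$ for the standard normal distribution function.

**Theorem 1.2.** *In both settings there is a positive-definite matrix $\Sigma=(\Sigma_{ij})_{0\le i,j\le m}$ with the following properties. It depends only on $n$, $r$, the setting and, for random waves, $\kappa$. For every $\phi\ne0$, the variable $X=X_\tau(\phi)$ satisfies, as $\tau\to+\infty$:*

1. $\displaystyle \tau^{-n}\operatorname{Var}(X)\longrightarrow\int_M\langle\Sigma\phi,\phi\rangle\,|dV_M|$;
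2. $\|X-\mathbb EX\|_p=O(\tau^{n/2})$ *for every $p<\infty$;*
3. $\displaystyle\sup_{t\in\mathbb R}\Big|\mathbb P\Big(\frac{X-\mathbb EX}{\sqrt{\operatorname{Var}X}}\le t\Big)-\Phi(t)\Big|=O(\tau^{-n/2})$.

**Corollary 1.3.** *In both settings the following holds, where the statements on $\chi(Z)$ assume that $n-r$ is even.*

1. *We have $\operatorname{Var}(\operatorname{Vol}Z)\sim\Sigma_{00}\operatorname{Vol}(M)\tau^{2r-n}$ and $\operatorname{Var}(\chi(Z))\sim\Sigma_{mm}\operatorname{Vol}(M)\tau^n$.*
2. *After standardization, $\operatorname{Vol}(Z)$ and $\chi(Z)$ converge jointly to a Gaussian vector, with all their moments. The limit is non-degenerate if $r<n$.*
3. *The Kolmogorov distance from the standardized $\chi(Z)$ to the normal law is of exact order $\tau^{-n/2}$.*
4. *Let $d$ run through $\mathbb N$, or $\lambda$ through the eigenvalues, and couple the submanifolds in any way. Almost surely, for all $\varepsilon>0$,*
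$$\operatorname{Vol}(Z)=\mathbb E[\operatorname{Vol}(Z)]+O(\tau^{r-\frac n2+\varepsilon}),\qquad\chi(Z)=\mathbb E[\chi(Z)]+O(\tau^{\frac n2+\varepsilon}).$$

If $n\le3$ and $\kappa=0$, the errors in Theorem 1.1 are negligible compared with the standard deviations. The central limit theorem then holds with the explicit centerings of Theorem 1.1.

Let us compare these results with earlier work. For random waves and $r=1$, Gass [Gas] proved the almost sure asymptotics of the volume. Stecconi and Todino [ST] recently showed that its variance has exact order $\tau^{2-n}$ on any closed manifold, for all non-monochromatic windows, and they ask about a central limit theorem. Theorem 1.2 gives this limit theorem and the limiting variance, in all codimensions. Their normalization by the average eigenvalue is close in spirit to Theorem 1.1. Monochromatic windows, which they also study, are outside the scope of this paper.

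In the algebraic setting, the variance of the volume was found by Letendre and Puchol [Let2, LPu]. For Kostlan polynomials, its asymptotic normality is due to Armentano, Azaïs, Dalmao and León [AADL]. Ancona, Gass, Letendre and Stecconi [AGLS] proved cumulant asymptotics and limit theorems for volumes of zero sets and numbers of critical points. They consider families of fields on Euclidean domains whose covariances are dominated by a fixed square-integrable function. Such a domination is not known for the spectral function of a general manifold, and we do not use one.

For excursion sets of stationary fields on $\mathbb R^n$, central limit theorems for the Euler characteristic and the Lipschitz–Killing curvatures go back to [EL, KV, Mül]. Rates for topological functionals of such fields were obtained by McAuley [McA] and by Cheng, Liu, Shao and Xu [CLSX], the latter including a sharp rate for an Euler characteristic. To our knowledge, Theorem 1.2 is the first limit theorem for $\chi(Z)$ on general manifolds, and the first Berry–Esseen bound of order $\tau^{-n/2}$ in either setting. We prove optimality of this rate only for integer-valued functionals.

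We now outline the proof of Theorem 1.2. We write the field as an independent sum $v+u$. The field $v$ has a smooth spectral cutoff, hence short-range correlations. The field $u$ carries the edges of the spectrum, and its long-range correlations are controlled only through Bessel's inequality. Given $u$, we resample the white noise defining $v$, as in [BMM], and apply Stein's method in the form developed in [Ch1, LPe, SZ]. The conditional mean is a smooth function of $u$, and we treat it by a second-order Poincaré inequality [Ch2]. The main point is then to show that the conditional variance concentrates at the optimal scale. For this we use divided differences, which were applied to Kac–Rice densities in [AL, GS]. Local moment bounds come from Yomdin's method of polynomial approximation [YC].

Section 2 sets up a framework common to both settings, and Section 3 checks its hypotheses. Section 4 contains the local estimates, and Section 5 the proofs of the main theorems. Section 6 deals with the flat torus, which gives the positivity of $\Sigma$, and with the sphere, which gives the optimality of Theorem 1.1. The version of Stein's method that we need is proved in the appendix.

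## 2. Random submanifolds

### 2.1. General setting

From now on, distances, closed balls $B(x,\ell)$, the measure $dx$, the Laplacian $\Delta$ and the curvature $R$ refer to $M_\tau=(M,\tau^2g)$. The notation $\operatorname{Vol}(M)$ keeps its original meaning. We have $|R|=O(\tau^{-2})$, and $X_\tau(\phi)=\sum_j\int\phi_j\,d\mathcal K_j(Z)$ for this metric.

The submanifold $Z$ is the zero set $Z_f$ of a Gaussian section $f$ of a Euclidean bundle of rank $r$ with a metric connection. This bundle is either trivial or $\mathbb R(\mathcal E\otimes\mathcal L^d)$ with the Chern connection. In the second case its curvature does not depend on $d$, since a metric connection on a real line bundle is flat.

By *the chart at $x$* we mean normal coordinates centered at $x$, together with the trivialization by radial parallel transport, for any choice of orthonormal frames. In these charts, the metric and the connection converge to the Euclidean ones in $\mathcal C^\infty_{\rm loc}$, uniformly in $x$. We let $\|h\|_{k,x,\ell}$ be the $\mathcal C^k$ norm of $h$ on $B(x,\ell)$ in the chart at $x$. We let $j_xh=(t,L,S)$ be its $2$-jet at the origin, and $\mathcal J$ the space of such jets.

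Fix a maximal $1$-separated set $(x_\alpha)$ in $M_\tau$. It has $O(\tau^n)$ points, and its Voronoi cells satisfy $U_\alpha\subset B(x_\alpha,1)$. Put $w(x,y)=1+\tau\min(1,\operatorname{dist}_g(x,y))$. This function satisfies the triangle inequality, and
$$\int_{M_\tau} w(x,y)^{-n-1}dy+\sum_\alpha w(x,x_\alpha)^{-n-1}\le C.$$

We always assume $\tau$ large enough. Constants may depend on $\phi$ and on the auxiliary parameters $k,\ell,p,A,\delta$, but never on $\tau$ or on points of $M_\tau$.

### 2.2. The curvature measure

For $L:\mathbb R^n\to\mathbb R^r$, let $\sigma(L)=\min_{|\zeta|=1}|L^*\zeta|$. If $\sigma(L)\le\varepsilon$, then some row of $L$ lies within $\sqrt r\,\varepsilon$ of the span of the others. Hence
$$\operatorname{Leb}\{|L|\le A,\ \sigma(L)\le\varepsilon\}\le CA^{nr}\varepsilon^{n-r+1}\qquad(A\ge1).\tag{2.1}$$

Suppose that $f$ vanishes transversally, and let $x\in Z_f$ with $j_xf=(0,L,S)$. By [Let, §§4.3–4.4], the second fundamental form is $\mathrm{II}=L^*(LL^*)^{-1}S|_{\ker L}$, and
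$$R_Z=R|_{\ker L}+\tfrac12\sum_{l=1}^r\mathrm{II}_l^{\wedge2},$$
where the $\mathrm{II}_l$ are the components of $\mathrm{II}$ in an orthonormal normal frame. Therefore
$$\nu_f:=\sum_j\phi_j\,\mathcal K_j(Z_f)=a(x,L,S)\,|dV_{Z_f}|$$
for a function $a$ that is even in $(L,S)$. We have $X=\nu_f(1)$.

**Lemma 2.1.** *Consider $\mathrm{II}$ as a linear map $T_xZ\to\operatorname{Hom}(T_xZ,T_xZ^\perp)$. Then*
$$|a|\le C\sqrt{\det(\mathrm{Id}+\mathrm{II}^*\mathrm{II})}\le C\big(1+|S|/\sigma(L)\big)^{n-r}.$$

*Proof.* In an orthonormal basis $(e_i)$ of $T_xZ$, write $\mathrm{II}_l=\sum_i\mathrm{II}_l(\cdot,e_i)\otimes e_i^*$. The $1$-forms $\mathrm{II}_l(\cdot,e_i)$ are the rows of the matrix of $\mathrm{II}$. So the coefficients of any product $\mathrm{II}_{l_1}\wedge\dots\wedge\mathrm{II}_{l_k}$ are signed sums of minors of this matrix. It follows that $a$ is a linear combination, with bounded coefficients, of $1$ and of these minors. By the Cauchy–Binet formula, $\det(\mathrm{Id}+\mathrm{II}^*\mathrm{II})$ is $1$ plus the sum of their squares. The second inequality follows from $|\mathrm{II}|\le|S|/\sigma(L)$. ∎

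### 2.3. Splitting the field

A field on $\mathbb R^n$ *with spectral density $\rho$* is a centered Gaussian field with $r$ independent components, each of covariance $(2\pi)^{-n}\int e^{i\langle\xi,x-y\rangle}\rho(\xi)\,d\xi$. For small $\delta>0$ we define densities $\rho=\rho'_\delta+\rho''_\delta$ as follows.

- In the Riemannian setting, $\rho=\mathbf 1_{\{\kappa\le|\xi|^2\le1\}}$ and $\rho'_\delta=\theta_\delta(|\xi|^2)^2$. Here $\theta_\delta\in\mathcal C_c^\infty((\kappa,1))$ takes values in $[0,1]$ and equals $1$ on $[\kappa+\delta,1-\delta]$.
- In the algebraic setting, $\rho=\rho'_\delta=(2\pi)^{n/2}e^{-|\xi|^2/2}$.

In both cases $\varepsilon_\delta:=\int(1+|\xi|^4)\rho''_\delta\to0$ as $\delta\to0$. Moreover $\rho'_\delta\ge c>0$ on a non-empty symmetric open set $\Omega$, with $c$ and $\Omega$ independent of $\delta$.

**Proposition 2.2.** *For each $\delta$, up to a constant factor, $f$ has the law of $v+u$, where $v$ and $u$ are independent smooth centered Gaussian sections such that:*

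**(H1)** *In the chart at $x$, the covariance kernels of $v$ and $u$ converge in $\mathcal C^\infty_{\rm loc}$, uniformly in $x$, to those with spectral densities $\rho'_\delta$ and $\rho''_\delta$.*

**(H2)** *We have $v=\sum_\alpha v_\alpha$, where the $v_\alpha$ are centered Gaussian sections, independent of each other and of $u$. For all $k$ and $A$,*
$$\mathbb E\|v_\alpha\|_{k,x,2}^2\le C\,w(x,x_\alpha)^{-A}.$$

**(H3)** *There is a linear map $c\mapsto h_c$, from a Euclidean space to smooth sections, such that $u=h_{\mathbf g}$ with $\mathbf g$ standard Gaussian. For all $k$ and $\ell$, with a constant independent of $\delta$,*
$$\sum_\alpha\|h_c\|_{k,x_\alpha,\ell}^2\le C|c|^2.$$

This is proved in Section 3, and it is all that we use about $f$ in the proof of Theorem 1.2. We record two consequences of (H1).

First, by Sobolev embedding, all moments of $\|v\|_{k,x,\ell}$ and $\|u\|_{k,x,\ell}$ are bounded.

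Second, the Fourier transform of a non-zero compactly supported distribution is analytic, so it cannot vanish on $\Omega$. Hence:

**(ND)** *Finitely many linearly independent compactly supported distributions, applied to the field with density $\rho'_\delta$ or $\rho$, form a non-degenerate Gaussian vector.*

In particular, for $\tau\ge\tau_0(\delta)$, the covariances of $j_xv$ and $j_xf$ stay in a compact set of positive-definite matrices. Since $c\mathbf 1_\Omega\le\rho'_\delta\le\rho$, this set can be chosen independent of $\delta$.

## 3. Estimates for the covariance kernels

### 3.1. The spectral function of the Laplacian

Let $(\varphi_i)$ be an orthonormal eigenbasis of $L^2(M_\tau)$, with eigenvalues $\mu_i=\lambda_i/\lambda$. For a bounded compactly supported function $\theta$, put $K_\theta(x,y)=\sum\theta(\mu_i)\varphi_i(x)\varphi_i(y)$.

If $\theta$ is smooth, then $\theta(\Delta)$ is a semiclassical pseudodifferential operator with parameter $1/\tau$. Its symbol is rapidly decreasing in $\xi$, with principal part $\theta(|\xi|^2)$; see [Zwo, §14.3]. In our scaling this gives two facts:

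- every derivative of $K_\theta$ is $O(w(x,y)^{-A})$ for all $A$;
- in the charts, $K_\theta$ converges in $\mathcal C^\infty_{\rm loc}$, uniformly in the center, to the kernel with density $\theta(|\xi|^2)$.

The second fact extends to $\theta=\mathbf 1_{[\kappa,1]}$. Indeed, take smooth functions $\theta_-\le\theta\le\theta_+$. By the Cauchy–Schwarz inequality, the derivatives of $K_{\theta-\theta_-}$ are controlled by the diagonal values of derivatives of $K_{\theta_+-\theta_-}$. The limits of the latter can be made arbitrarily small.

*Proof of Proposition 2.2 for random waves.* It suffices to treat one component. Let $W$ be a white noise on $M_\tau$, and let $\mathbf g$ be independent of $W$. Set
$$v_\alpha=\theta_\delta(\Delta)(\mathbf 1_{U_\alpha}W),\qquad h_c=\sum_{\kappa\le\mu_i\le1}\sqrt{1-\theta_\delta(\mu_i)^2}\;c_i\varphi_i.$$
The covariance of $v$ is $K_{\theta_\delta^2}$, and that of $v+u$ is $K_{\mathbf 1_{[\kappa,1]}}$. This gives (H1).

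For any derivative $\partial$ we have $\mathbb E|\partial v_\alpha(x)|^2=\int_{U_\alpha}|\partial_xK_{\theta_\delta}(x,y)|^2dy$. With Sobolev embedding, this gives (H2).

Finally, interior elliptic estimates give $\|h\|^2_{k,x,\ell}\le C\sum_{i\le k+n}\|\Delta^ih\|^2_{L^2(B(x,\ell+1))}$. The balls $B(x_\alpha,\ell+1)$ have bounded overlap, and $\|\Delta^ih_c\|_{L^2}\le|c|$. This gives (H3). ∎

For Theorem 1.1 we also need Hörmander's bound [Hör]
$$N(t):=N_{t^2}=\gamma_0\operatorname{Vol}(M)t^n+O(t^{n-1}),$$
and the classical fact that this remainder gains one order on average.

**Lemma 3.1.** *We have $\int_0^t\big(N(s)-\gamma_0\operatorname{Vol}(M)s^n\big)ds=O(t^{n-1})$ as $t\to+\infty$.*

*Proof.* On a circle, the integrand is periodic with mean zero, so assume $n\ge2$. Extend $N$ by $0$ to $t<0$. Let $\eta$ be an even Schwartz function such that $\hat\eta$ has small support and equals $1$ near $0$.

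By [DG, §2], $\eta*dN$ has an asymptotic expansion $\sum_{k\ge0}c_kt^{n-1-k}$ at $+\infty$, where $c_k$ is the residue at $z=n-k$ of $\sum_{\lambda_i>0}\lambda_i^{-z/2}$. This zeta function is regular at $n-1$ and at $0$, so $c_1=c_n=0$. Integrating, we get $\eta*N(t)=\gamma_0\operatorname{Vol}(M)t^n+O(t^{n-2})$.

It remains to bound $\int_{-\infty}^t(N-\eta*N)$. This equals $\eta_2*dN(t)$, where $\eta_2$ is the bounded, rapidly decreasing solution of $\eta_2''=\delta_0-\eta$. Since $N(s+1)-N(s)=O(1+|s|^{n-1})$, it is $O(t^{n-1})$. ∎

### 3.2. The Bergman kernel

Let $P_d$ be the Bergman kernel of $\mathcal E\otimes\mathcal L^d$. We use two known estimates. By [MM2, Thm 1], the derivatives of order $k$ of $P_d$ are
$$O\big(d^{\,n+k/2}e^{-c\sqrt d\,\operatorname{dist}_{\mathcal X}(x,y)}\big).$$
By [MM1, Thm 4.2.1], in normal coordinates and radial trivializations,
$$(\pi/d)^nP_d\big(z/\sqrt d,\,z'/\sqrt d\big)\longrightarrow e^{-\frac12|z|^2-\frac12|z'|^2+z\cdot\overline{z'}}\,\mathrm{Id}$$
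in $\mathcal C^\infty_{\rm loc}$, uniformly in the center.

*Proof of Proposition 2.2 in the algebraic setting.* We take $u=0$ and $v=(\pi/d)^{n/2}P_dW$, where $W$ is the white noise on the real Hilbert space of real $L^2$ sections over $\mathcal X$. The covariance of $v$ on $M$ is $(\pi/d)^nP_d$; see [Let, §2.6]. Since $M$ is totally geodesic, the second estimate restricts to (H1).

Let $\tilde U_\alpha$ be the Voronoi cells of the points $x_\alpha$ in $\mathcal X$, with ties broken by the index. They are invariant under the real structure. Hence the sections $v_\alpha=(\pi/d)^{n/2}P_d(\mathbf 1_{\tilde U_\alpha}W)$ are real and independent.

For $x\in M$ and $y\in\tilde U_\alpha$ we have $\operatorname{dist}_{\mathcal X}(y,x_\alpha)\le\operatorname{dist}_{\mathcal X}(y,x)+1/\tau$. Therefore $1+\tau\operatorname{dist}_{\mathcal X}(x,y)\ge c\,w(x,x_\alpha)$. For any derivative $\partial$ in the charts of $M_\tau$, the first estimate then gives
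$$\mathbb E|\partial v_\alpha(x)|^2\le Cd^{\,n}\int_{\tilde U_\alpha}e^{-2c\tau\operatorname{dist}_{\mathcal X}(x,y)}\,dV_{\mathcal X}(y)\le Ce^{-c'w(x,x_\alpha)}.$$
This proves (H2). ∎

## 4. Local estimates for the curvature of a submanifold

In this section we work in the chart at a point $x$. A $\mathcal C^1$ function $b(y,L,S)$ on $\{\sigma(L)>0\}$ is called *admissible* if
$$|b|+|\nabla b|\le C\Big(\frac{1+|L|+|S|}{\min(1,\sigma(L))}\Big)^{C}.$$
By Section 2.2, $\nu_f=b(y,d_yf,d^2_yf)\,\mathcal H^{n-r}|_{Z_f}$ for an admissible $b$, with constants independent of $\tau$ and $x$. Here $\mathcal H^{n-r}$ is the Euclidean Hausdorff measure.

### 4.1. Deterministic estimates

**Lemma 4.1.** *Let $b$ be admissible. There is $C_0\ge1$ with the following property. Let $K$ be a ball of radius at most $2$, let $\psi\in\mathcal C^1$ be supported in its interior, and set $I(f)=\int_{Z_f}\psi\,b\,d\mathcal H^{n-r}$. Assume that, on $K$,*
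$$\|f\|_{\mathcal C^3}\le Q,\qquad|f|+\sigma(df)\ge1/Q,\qquad\|h\|_{\mathcal C^3}\le1/(C_0Q),$$
*for some $Q\ge1$. Then*
$$|I(f+h)-I(f)|\le C_0Q^{C_0}\|\psi\|_{\mathcal C^1}\|h\|_{\mathcal C^3}.$$

*Proof.* Let $f_t=f+th$ for $t\in[0,1]$, and let $Z_t$ be its zero set in $K$. On $Z_t$ we have $\sigma(df_t)\ge1/(2Q)$.

Let $z\in Z_t$. On the convex set $K\cap B(z,cQ^{-2})$ we have $|df_t-d_zf_t|\le\sigma(d_zf_t)/2$. So, in this set, $Z_t$ lies in a $1$-Lipschitz graph over $\ker d_zf_t$. A covering argument gives $\mathcal H^{n-r}(Z_t)\le CQ^{2r}$.

The submanifolds $Z_t$ move with velocity $Y=-df_t^*(df_t\,df_t^*)^{-1}h$. Writing $b_t(y)=b(y,d_yf_t,d_y^2f_t)$, we have
$$\frac d{dt}I(f_t)=\int_{Z_t}\Big((\partial_t+Y\cdot\nabla)(\psi b_t)+\psi b_t\operatorname{div}_{Z_t}Y\Big)d\mathcal H^{n-r}.$$
The integrand is bounded by $CQ^C\|\psi\|_{\mathcal C^1}\|h\|_{\mathcal C^3}$. ∎

**Lemma 4.2.** *For every $\varepsilon>0$ there are $k$ and $C$ such that, for $Q\ge1$, if $\|f\|_{k,x,2}\le Q$ and $|f|+\sigma(df)\ge1/Q$ on $B(x,2)$, then*
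$$|\nu_f|(B(x,1))\le CQ^\varepsilon.$$

*Proof.* Let $\hat Z_f=\{(y,\ker d_yf):y\in Z_f\}$ be the Gauss lift of $Z_f$ to the Grassmann bundle. Its volume element for the Sasaki metric is $\sqrt{\det(\mathrm{Id}+\mathrm{II}^*\mathrm{II})}\,|dV_{Z_f}|$. In our chart, this metric is uniformly equivalent to the product metric on $B(x,2)\times\mathrm{Gr}_{n-r}(\mathbb R^n)$. By Lemma 2.1, it suffices to bound the volume of $\hat Z_f$ over $B(x,1)$ for the product metric. This volume is the integral over $Z_f$ of an admissible function $b\ge0$. Let $I$ and $C_0$ be associated with $b$ by Lemma 4.1.

Let $k>4$, and let $P$ be a polynomial map of degree less than $k$ that vanishes transversally in a ball $K\subset B(x,2)$. Over $K$, the set $\hat Z_P$ is bounded and semialgebraic, of dimension at most $n-r$, and its complexity is bounded in terms of $n$ and $k$. By Crofton's formula, its volume is at most some $C_k$; see [YC, Ch. 5].

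Now cover $B(x,1)$ by $O(s^{-n})$ balls of radius $s\le1/3$ centered in $B(x,1)$. For one of them, let $K$ be the concentric ball of radius $3s$. Let $0\le\psi\le1$ be supported inside $K$ and equal to $1$ on the small ball, with $\|\psi\|_{\mathcal C^1}\le C/s$. Let $P$ be the Taylor polynomial of $f$ of degree $k-1$ at the center, so that
$$\|f-P\|_{\mathcal C^3(K)}\le C_kQs^{k-3}.$$
Choose $s=c_kQ^{-(C_0+1)/(k-4)}$ with $c_k$ small. Then Lemma 4.1 applies and gives $I(f)\le I(P)+1\le C_k+1$. Summing over the cover, we obtain the bound $CQ^{n(C_0+1)/(k-4)}$. It remains to take $k$ large. ∎

### 4.2. Moment estimates

**Lemma 4.3.** *Let $f_0$ be a smooth centered Gaussian field on $B(x,3)$. Assume that its $1$-jet has a bounded density, uniformly on this ball, and that its $\mathcal C^k$ norms have bounded moments. Let $p\ge1$. The following holds, with constants depending only on $p$ and on these bounds.*

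1. *There is $k$ such that, for every deterministic smooth $h$, the field $f_0+h$ almost surely vanishes transversally in $B(x,2)$, and*
$$\big\|\,|\nu_{f_0+h}|(B(x,1))\,\big\|_p\le C(1+\|h\|_{k,x,3})^C.$$
2. *Let $f_1$ have the law of $f_0$ and be defined on the same probability space. Let $\psi$ be supported in $B(x,1)$. Then, for some $c>0$,*
$$\|\nu_{f_0}(\psi)-\nu_{f_1}(\psi)\|_p\le C\|\psi\|_{\mathcal C^1}\big(\mathbb E\|f_0-f_1\|^2_{3,x,2}\big)^c.$$

*Proof.* Put $F=f_0+h$ and $\mu=\min\big(1,\min_{B(x,2)}(|F|+\sigma(dF))\big)$. Let $\varepsilon<1\le A$. If $\mu\le\varepsilon$ and $\|F\|_{2,x,3}\le A$, then $|F|+\sigma(dF)\le C\varepsilon$ on a ball of radius $\varepsilon/A$.

By (2.1), at a given point, the event $\{|F|+\sigma(dF)\le C\varepsilon,\ |dF|\le CA\}$ has probability at most $CA^{nr}\varepsilon^{n+1}$. Fubini's theorem and Markov's inequality then give
$$\mathbb P\big(\mu\le\varepsilon,\ \|F\|_{2,x,3}\le A\big)\le CA^{nr+n}\varepsilon.$$
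Take $A=(1+\|h\|_{2,x,3})\,\varepsilon^{-1/(2nr+2n)}$, and bound $\mathbb P(\|F\|_{2,x,3}>A)$ using a high moment. We obtain
$$\mathbb P(\mu\le\varepsilon)\le C(1+\|h\|_{2,x,3})^C\varepsilon^{1/2}.$$
So $\mu>0$ almost surely, and $\mathbb E[\mu^{-1/4}]\le C(1+\|h\|_{2,x,3})^C$. The first point follows from the Cauchy–Schwarz inequality and Lemma 4.2, applied with exponent $1/(8p)$ and $Q=(1+\|F\|_{k,x,2})/\mu$.

For the second point, take $h=0$ and $Q=(1+\|f_0\|_{3,x,2})/\mu$. Let $\eta^2=\mathbb E\|f_0-f_1\|^2_{3,x,2}$. By the first point, we may assume that $\eta$ is small. On the event
$$\{Q\le\eta^{-1/(4C_0)},\ \|f_0-f_1\|_{3,x,2}\le\eta^{1/2}\},$$
Lemma 4.1 bounds the difference by $C\|\psi\|_{\mathcal C^1}\eta^{1/4}$. The complement has probability $O(\eta^{c})$ for some $c>0$. There we use the Cauchy–Schwarz inequality and the first point with exponent $2p$. ∎

By (H1) and (ND), this lemma applies to $f$, to $v$, and to their limit fields.

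## 5. Proofs of the main theorems

### 5.1. The Kac–Rice formula

Consider the even signed measure on $\mathcal J$ defined by
$$\omega_x=a(x,L,S)\sqrt{\det(LL^*)}\;\delta_0(dt)\,dL\,dS.$$
By Lemma 2.1 and (2.1), $|\omega_x|(\{|J|\le A\})\le C(1+A)^C$. Let $p_\Lambda$ be the centered Gaussian density with covariance $\Lambda$, and set
$$\Psi_x(J)=\int p_\Lambda(J'-J)\,\omega_x(dJ').$$
This function is even and entire in $J$, and smooth in $\Lambda$. All its derivatives in $(J,\Lambda)$ grow at most polynomially in $J$, uniformly for $\Lambda$ in compact sets of positive-definite matrices.

Let $f_0$ be one of our centered fields, let $h$ be deterministic, and let $\Lambda$ be the covariance of $j_xf_0$. The Kac–Rice formula [AW, Ch. 6] reads
$$\mathbb E[\nu_{f_0+h}(\psi)]=\int\psi(x)\,\Psi_x(j_xh)\,dx.\tag{5.1}$$

We also need it for pairs of points. Write $j_{x,y}=(j_x,j_y)$, and assume that $j_{x,y}f_0$ has a non-degenerate covariance $\Lambda(x,y)$ for $x\ne y$. Then, off the diagonal, $\mathbb E[\nu_{f_0+h}\otimes\nu_{f_0+h}]$ has density
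$$\Psi_{x,y}(j_{x,y}h),\qquad\text{where}\quad\Psi_{x,y}(J)=\int p_{\Lambda(x,y)}(J'-J)\,(\omega_x\otimes\omega_y)(dJ').\tag{5.2}$$
The same formula holds with $|\nu|$ and $|\omega|$, and with an additional non-negative Borel weight depending on $x$, $y$ and the jets.

### 5.2. Proof of Theorem 1.1

Here $\kappa=0$. Fix $j$, and let $\Lambda(x)$ be the covariance of the $2$-jet of one component $f^{(1)}=\sum_{\mu_i\le1}g_i\varphi_i$. By (5.1), the mean density of $\mathcal K_j$ on $M_\tau$ is $\mathcal D(\Lambda(x),R(x))$, where $\mathcal D$ is a universal function, smooth in $\Lambda$ and polynomial in $R$.

Let $\Lambda_s$ be the analogous covariance for the spectral density $\mathbf 1_{\{|\xi|\le s\}}$ on $\mathbb R^n$. By scaling, $\mathcal D(\Lambda_s,0)=c_js^{r+2j}$ for some constant $c_j$.

The estimates of Hörmander and Bin recalled in [Let, Thm 3.1] state that $\Lambda(x)=\Lambda_1+O(\tau^{-1})$ uniformly. Since $R=O(\tau^{-2})$, Taylor's formula gives
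$$\mathcal D(\Lambda(x),R(x))=c_j+\mathcal D'(\Lambda(x)-\Lambda_1)+O(\tau^{-2}),\tag{5.3}$$
where $\mathcal D'$ is the differential of $\mathcal D(\cdot,0)$ at $\Lambda_1$.

The linear form $\mathcal D'$ is $O(n)$-invariant. So $\mathcal D'(\Lambda(x))$ is a fixed linear combination of the five contractions
$$\mathbb E[(f^{(1)})^2],\quad\mathbb E|df^{(1)}|^2,\quad\mathbb E[f^{(1)}\Delta f^{(1)}],\quad\mathbb E[(\Delta f^{(1)})^2],\quad\mathbb E|\nabla^2f^{(1)}|^2.$$
By Green's and Bochner's formulas, their averages over $M_\tau$ are respectively $m_0$, $m_1$, $m_1$, $m_2$ and $m_2+O(\tau^{-2})$, where
$$m_k=\frac1{\tau^n\operatorname{Vol}(M)}\sum_{\mu_i\le1}\mu_i^k.$$
For $\Lambda_s$, the same contractions are obtained by replacing $m_k$ with $m_k(s)=\gamma_0\frac n{n+2k}s^{n+2k}$.

Take $s=\sqrt{\lambda_*/\lambda}=1+O(\tau^{-1})$, so that $m_0=m_0(s)$. For $k\in\{1,2\}$, an integration by parts and Lemma 3.1 give
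$$\sum_{\mu_i\le1}\mu_i^k=N(\tau)-\frac{2k}{\tau^{2k}}\int_0^\tau t^{2k-1}N(t)\,dt=\gamma_0\operatorname{Vol}(M)\tau^n\Big(s^n-\frac{2k}{n+2k}\Big)+O(\tau^{n-2}).$$
The functions $s^n-\frac{2k}{n+2k}$ and $\frac n{n+2k}s^{n+2k}$ agree to first order at $s=1$. Hence $m_k=m_k(s)+O(\tau^{-2})$.

The average of (5.3) over $M_\tau$ is therefore
$$c_j+\mathcal D'(\Lambda_s-\Lambda_1)+O(\tau^{-2})=c_js^{r+2j}+O(\tau^{-2}).$$
Returning to the metric $g$, we have proved that, for every $j$,
$$\mathbb E[\mathcal K_j(Z)(M)]=c_j\operatorname{Vol}(M)\lambda_*^{\frac r2+j}+O\big(\lambda^{\frac r2+j-1}\big).$$
Comparison with (1.1) identifies $c_0$ and, for $n-r$ even, $c_m$. The optimality is proved in Section 6.2. ∎

### 5.3. The conditional mean

We turn to Theorem 1.2. Fix $\delta$, write $f=v+u$, and decompose
$$X-\mathbb EX=X_1+X_2,\qquad X_1=X-\mathbb E[X\mid u],\qquad X_2=\mathbb E[X\mid u]-\mathbb EX.$$
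We also set
$$V=\operatorname{Var}(X\mid u),\qquad\bar V=\mathbb E[V]=\operatorname{Var}(X_1).$$
From now on, $\Psi_x$ and $\Psi_{x,y}$ are associated with $f_0=v$. All our estimates in the variable $u$ rely on the next lemma.

**Lemma 5.1.** *Let $H(\mathbf g)$ be a locally Lipschitz function of polynomial growth. Assume that, for almost every $\mathbf g$ and all $c$,*
$$|d_{\mathbf g}H\cdot c|\le\sum_\alpha b_\alpha(\mathbf g)\,\|h_c\|_{k,x_\alpha,\ell}.$$
*Then, for $p\ge2$, we have $\|H-\mathbb EH\|_p\le C\big(\sum_\alpha\|b_\alpha\|_p^2\big)^{1/2}$, with $C$ independent of $\delta$.*

*Proof.* By (H3) and the Cauchy–Schwarz inequality, $|\nabla H|^2\le C\sum b_\alpha^2$. Apply the Gaussian Poincaré inequality $\|H-\mathbb EH\|_p\le C_p\||\nabla H|\|_p$ of [Pis], then Minkowski's inequality in $L^{p/2}$. ∎

**Lemma 5.2.**

1. *For $\tau\ge\tau_0(\delta)$, we have $\|X_2\|_p\le C\varepsilon_\delta^{1/2}\tau^{n/2}$, with $C$ independent of $\delta$.*
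2. *Let $s>0$, and let $\mathcal N$ be an independent standard normal variable. The Kolmogorov distance from $X_2+s\mathcal N$ to the centered normal law with the same variance is at most $C\tau^{n/2}s^{-2}$.*

*Proof.* By (5.1), $\mathbb E[X\mid u]=G(\mathbf g):=\int\Psi_x(j_xu)\,dx$. Thus Lemma 5.1 applies to $G$ with
$$b_\alpha=C\int_{U_\alpha}|\Psi_x'(j_xu)|\,dx.$$
Since $\Psi_x$ is even, $|\Psi'_x(J)|\le C|J|(1+|J|)^C$, with $C$ independent of $\delta$. By (H1), $\mathbb E|j_xu|^2\le C\varepsilon_\delta$. As $j_xu$ is Gaussian, we get $\|b_\alpha\|_p\le C\varepsilon_\delta^{1/2}$. This proves the first point.

For the second point we follow [Ch2]. Let $\mathbf g'$ be an independent copy of $\mathbf g$, and set
$$\mathbf g_t=t\mathbf g+\sqrt{1-t^2}\,\mathbf g',\qquad\Gamma_t=\langle\nabla G(\mathbf g),\nabla G(\mathbf g_t)\rangle,\qquad\Gamma=\int_0^1\Gamma_t\,dt.$$
The Gaussian covariance identity gives $\mathbb E\Gamma=\operatorname{Var}X_2$. It also shows that $Y=X_2+s\mathcal N$ satisfies $\mathbb E[Yk(Y)]=\mathbb E[(\Gamma+s^2)k'(Y)]$ for Lipschitz $k$. By Stein's equation (A.2), the Kolmogorov distance is at most $s^{-2}\sqrt{\operatorname{Var}\Gamma}$. It suffices to prove that $\operatorname{Var}\Gamma_t\le C\tau^n$ uniformly in $t$.

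The pair $(\mathbf g,\mathbf g_t)$ is exchangeable, so the Poincaré inequality gives
$$\operatorname{Var}\Gamma_t\le4\,\mathbb E|\nabla^2G(\mathbf g)\nabla G(\mathbf g_t)|^2.$$
We have $\nabla^2G(\mathbf g)(c,c')=\int\Psi_x''(j_xu)(j_xh_c,j_xh_{c'})\,dx$, and (H3) implies $\int|j_xh_c|^2dx\le C|c|^2$. By duality,
$$|\nabla^2G(\mathbf g)c'|^2\le C\int|\Psi''_x(j_xu)|^2\,|j_xh_{c'}|^2\,dx.$$
We are left with showing that $\|j_xh_{c'}\|_4\le C$ when $c'=\nabla G(\mathbf g_t)$.

By (H3), each coordinate of $j_xh_{c'}$ has the form $\langle c',c^x\rangle$, where $c^x$ is deterministic and $|c^x|\le C$. So it has the law of $H(\mathbf g)=d_{\mathbf g}G\cdot c^x$. The function $H$ is odd, hence centered. Lemma 5.1 applies to it with
$$b_\alpha=C\|h_{c^x}\|_{2,x_\alpha,1}\int_{U_\alpha}|\Psi_y''(j_yu)|\,dy.$$
Using (H3) once more, $\|H\|_4\le C|c^x|\le C$. ∎

### 5.4. Resampling the short-range part

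Order the indices $\alpha$, and let $(v'_\alpha)$ be an independent copy of $\mathbf v=(v_\alpha)$. Let $\mathbf v^I$ be obtained by replacing $v_\alpha$ with $v'_\alpha$ for $\alpha\in I$. Keeping $u$ fixed, we define
$$D_\alpha H=H(\mathbf v)-H(\mathbf v^{\{\alpha\}}),\qquad D'_\alpha H=H(\mathbf v^{\{\beta<\alpha\}})-H(\mathbf v^{\{\beta\le\alpha\}}),$$
$$T=\tfrac12\sum_\alpha D_\alpha X\,D'_\alpha X,\qquad T^*=\tfrac12\sum_\alpha D_\alpha X\,|D'_\alpha X|.$$
By Lemma A.1, $\mathbb E[T\mid u]=V$ and $\mathbb E[T^*\mid u]=0$.

**Lemma 5.3.**

1. *For all $p\ge2$, $\|X_1\|_p\le C\tau^{n/2}$.*
2. *We have $\mathbb E[\operatorname{Var}(T\mid u)]+\mathbb E[\operatorname{Var}(T^*\mid u)]\le C\tau^n$.*
3. *We have $\tau^{-n}\bar V\to\int_M\langle\Sigma_\delta\phi,\phi\rangle|dV_M|$, where the symmetric matrix $\Sigma_\delta$ depends only on $n$, $r$, $\rho'_\delta$ and $\rho''_\delta$.*

*Proof.* Fix a smooth function $\psi\ge0$ supported in $[0,1)$ and equal to $1$ near $0$. Set
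$$\psi_z(x)=\frac{\psi(\operatorname{dist}(x,z))}{\int\psi(\operatorname{dist}(x,z'))\,dz'},\qquad Y_z=\nu_f(\psi_z),$$
so that $X=\int Y_z\,dz$. By (H2) and Lemma 4.3, for all $p$ and $A$,
$$\|D_\alpha Y_z\|_p=\|D'_\alpha Y_z\|_p\le C\,w(z,x_\alpha)^{-A}.\tag{5.4}$$
In particular, $\|D_\alpha X\|_p=\|D_\alpha'X\|_p\le C$.

(1) The variable $X_1$ is the sum of the martingale differences $\mathbb E[D_\alpha X\mid u,(v_\beta)_{\beta\le\alpha}]$. There are $O(\tau^n)$ of them, each bounded in $L^p$. We conclude by Burkholder's and Minkowski's inequalities.

(2) Let $\tilde D_\beta$ denote the change produced by resampling the pair $(v_\beta,v'_\beta)$. The variable $\tilde D_\beta D_\alpha Y_z$ is a sum of four terms. They can be grouped into two differences of type (5.4) in the index $\alpha$. If $\beta\ne\alpha$, they can also be grouped into two such differences in the index $\beta$. Hence
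$$\|\tilde D_\beta D_\alpha X\|_4\le C\int\max\big(w(z,x_\alpha),w(z,x_\beta)\big)^{-2n-2}dz\le C\,w(x_\alpha,x_\beta)^{-n-1}.$$
The same holds with $D'_\alpha$. Summing over $\alpha$ and using Hölder's inequality, we get $\|\tilde D_\beta T\|_2+\|\tilde D_\beta T^*\|_2\le C$. The Efron–Stein inequality, applied conditionally on $u$, gives the result.

(3) We have $\bar V=\iint\mathcal C(z,z')\,dz\,dz'$, where $\mathcal C(z,z')=\mathbb E[\operatorname{Cov}(Y_z,Y_{z'}\mid u)]$. By (A.1) and (5.4),
$$|\mathcal C(z,z')|\le C\,w(z,z')^{-n-1}.$$
Moreover, with $v'=\sum v_\alpha'$,
$$\mathcal C(z,z')=\tfrac12\,\mathbb E\big[(\nu_{v+u}-\nu_{v'+u})(\psi_z)\cdot(\nu_{v+u}-\nu_{v'+u})(\psi_{z'})\big].$$

Fix $z\in M$ and $y\in\mathbb R^n$, and let $z'$ have coordinates $y$ in the chart at $z$. In this chart, $(v,v',u)$ converges in law in $\mathcal C^\infty_{\rm loc}$ by (H1). The metric and the cutoffs converge to their Euclidean versions, and $\phi$ converges to the constant $\phi(z)$.

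The limit fields almost surely vanish transversally. At such fields, the integrals against $\nu$ depend continuously on all these data. The random variable inside the expectation therefore converges in law, and it is uniformly integrable by Lemma 4.3. Thus $\mathcal C(z,z')\to\langle C_\delta(y)\phi(z),\phi(z)\rangle$, for a symmetric matrix $C_\delta(y)$ determined by the limit fields. Dominated convergence gives the claim, with $\Sigma_\delta=\int_{\mathbb R^n}C_\delta(y)\,dy$. ∎

### 5.5. The conditional variance

**Proposition 5.4.** *We have $\operatorname{Var}(V)\le C\tau^n$.*

We would like to differentiate $V$ in the direction $h_c$ by the Cameron–Martin formula for $v$. This is impossible globally, since $h_c$ need not lie in the Cameron–Martin space of $v$. The next lemma allows us to do it for one pair of points at a time.

**Lemma 5.5.** *Fix $\ell$. For $\tau$ large and $0<\operatorname{dist}(x,y)\le\ell$, the covariance $\Lambda(x,y)$ of $j_{x,y}v$ is non-degenerate. Moreover, for all smooth $h$ and $h'$,*
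$$\big|\langle\Lambda(x,y)^{-1}j_{x,y}h,\ j_{x,y}h'\rangle\big|\le C\,\|h\|_{5,x,\ell}\,\|h'\|_{5,x,\ell}.$$

*Proof.* Neither the non-degeneracy nor the left-hand side changes if $j_{x,y}$ is composed with an invertible linear map. Choose the chart at $x$ so that $y=(s,0,\dots,0)$, with $0<s\le\ell$.

Consider a component of $h$ and a monomial $\partial'$ of order $i\le2$ in $\partial_2,\dots,\partial_n$. Let $F$ be the restriction to the first axis of $\partial'$ applied to this component. Form the divided differences
$$F[t_1],\quad F[t_1,t_2],\quad\dots,\quad F[t_1,\dots,t_{6-2i}],$$
where the first $3-i$ nodes equal $0$ and the others equal $s$. Let $\tilde j_sh$ be the vector of all these quantities.

For $s>0$, Hermite interpolation shows that $\tilde j_s$ is the composition of $j_{x,y}$ with an invertible linear map. By the Hermite–Genocchi formula, $|\tilde j_sh|\le C\|h\|_{5,x,\ell}$, and $\tilde j_s$ extends continuously to $s=0$. At $s=0$ its entries are non-zero multiples of distinct partial derivatives at the origin.

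The entries of $\tilde j_s$ are thus linearly independent distributions for every $s\in[0,\ell]$. By (ND) and compactness, the covariance of $\tilde j_s$ applied to the limit of $v$ is bounded below, uniformly in $s$. By (H1), the same holds for $\tilde j_sv$ when $\tau$ is large. ∎

*Proof of Proposition 5.4.* Let $\Lambda^0(x,y)$ be the block-diagonal part of $\Lambda(x,y)$. By (H2),
$$|\Lambda(x,y)-\Lambda^0(x,y)|\le C\,w(x,y)^{-n-1}.$$
Fix $\ell$ so large that, for $\operatorname{dist}(x,y)>\ell$, the segment between these two matrices stays in a compact set of positive-definite matrices. Together with Lemma 5.5, this shows that (5.2) applies to all pairs $x\ne y$. Hence
$$V=\iint_{x\ne y}\Big(\Psi_{x,y}(j_{x,y}u)-\Psi_x(j_xu)\Psi_y(j_yu)\Big)dx\,dy+V_0.$$
The diagonal term $V_0$ vanishes if $r<n$. If $r=n$, it is the function $G$ of Lemma 5.2 with $\phi_0^2$ in place of $\phi_0$, so its variance is $O(\tau^n)$.

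We split the double integral into three parts. We check that each satisfies the hypothesis of Lemma 5.1 with $\|b_\alpha\|_2\le C$, which will finish the proof. Write $h=h_c$.

*Pairs at distance greater than $\ell$.* The product $\Psi_x\Psi_y$ is given by (5.2) with $\Lambda^0$ in place of $\Lambda$. By the mean value theorem in the covariance, the derivative of the integrand in the direction $h$ is at most
$$C\,w(x,y)^{-n-1}\big(1+|j_xu|+|j_yu|\big)^C\big(|j_xh|+|j_yh|\big).$$
By symmetry in $x$ and $y$, we can take
$$b_\alpha=C\int_{U_\alpha}\int w(x,y)^{-n-1}(1+|j_xu|+|j_yu|)^C\,dy\,dx.$$

*The term $\Psi_x\Psi_y$ at distance at most $\ell$.* Its derivative satisfies the same bound, since $w$ is bounded on these pairs.

*The term $\Psi_{x,y}$ at distance at most $\ell$.* Differentiating the Gaussian density in (5.2), we see that its derivative in the direction $h$ is
$$\int\big\langle\Lambda^{-1}j_{x,y}h,\ J'-j_{x,y}u\big\rangle\,p_\Lambda(J'-j_{x,y}u)\,(\omega_x\otimes\omega_y)(dJ'),$$
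where $\Lambda=\Lambda(x,y)$. Take absolute values, and integrate over $x\in U_\alpha$ and $y\in B(x,\ell)\setminus\{x\}$. By the weighted Kac–Rice formula, the result is at most
$$\mathbb E_v\iint\big|\langle\Lambda^{-1}j_{x,y}h,\ j_{x,y}v\rangle\big|\;d|\nu_{v+u}|(x)\,d|\nu_{v+u}|(y),$$
where the integral is over the same pairs and $\mathbb E_v$ is the expectation in $v$ alone. By Lemma 5.5, this is bounded by
$$C\,\|h\|_{5,x_\alpha,\ell+1}\;\mathbb E_v\Big[\|v\|_{5,x_\alpha,\ell+1}\,|\nu_{v+u}|\big(B(x_\alpha,\ell+1)\big)^2\Big].$$
By Lemma 4.3, the expectation is at most $b_\alpha=C(1+\|u\|_{k,x_\alpha,\ell+4})^C$ for some $k$.

Integrating this bound along segments in $\mathbf g$ shows that the third part is locally Lipschitz and satisfies the required derivative estimate. In all three cases $\|b_\alpha\|_2\le C$. ∎

### 5.6. Proof of Theorem 1.2 and Corollary 1.3

The second point of Theorem 1.2 follows from Lemmas 5.2(1) and 5.3(1).

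For the first point, note that $\operatorname{Var}X=\bar V+\operatorname{Var}X_2$. By Lemmas 5.2(1) and 5.3(3), the lower and upper limits of $\tau^{-n}\operatorname{Var}X$ both lie within $C\varepsilon_\delta$ of $\int_M\langle\Sigma_\delta\phi,\phi\rangle|dV_M|$, with $C$ independent of $\delta$. Taking $\phi$ constant shows that $\Sigma_\delta$ has a limit $\Sigma$ as $\delta\to0$. The first point follows for every $\phi$.

The matrix $\Sigma$ is the same for all families satisfying (H1)–(H3) with the same densities. We use this in Section 6.1 to show that it is positive definite.

For the third point, fix $\delta$ so small that $\Sigma_\delta$ is positive definite. Then $\bar V\ge c\tau^n$. Lemma 5.3(2) and Proposition 5.4 give
$$\operatorname{Var}T=\mathbb E[\operatorname{Var}(T\mid u)]+\operatorname{Var}V\le C\tau^n,\qquad\mathbb E[(T^*)^2]\le C\tau^n.$$
Apply Lemma A.1 to $X_1$, conditionally on $u$, with $s^2=\bar V=\mathbb ET$. Since $X_2$ is a function of $u$, taking expectations yields
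$$\sup_t\big|\mathbb P(X_1+X_2\le t)-\mathbb P(s\mathcal N+X_2\le t)\big|\le\frac{\mathbb E|T-\bar V|+4\,\mathbb E|T^*|}{\bar V}\le C\tau^{-n/2}.$$
By Lemma 5.2(2), $s\mathcal N+X_2$ is within $C\tau^{-n/2}$ of the centered normal law of variance $\bar V+\operatorname{Var}X_2=\operatorname{Var}X$. This proves Theorem 1.2. ∎

The first two points of Corollary 1.3 follow by taking $\phi$ constant and using the Cramér–Wold device and uniform integrability.

For the third point, the distribution function of the integer-valued variable $\chi(Z)$ is constant on an open unit interval whose closure contains its mean. On this interval, the corresponding Gaussian distribution function increases by at least $c\tau^{-n/2}$.

For the last point, Theorem 1.2(2) gives $\mathbb P(|X-\mathbb EX|>\tau^{n/2+\varepsilon})=O(\tau^{-A})$ for every $A$. The $k$-th value of $\tau$ is at least $ck^{1/n}$ for random waves, and is $\sqrt k$ in the algebraic setting. So the Borel–Cantelli lemma applies. ∎

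## 6. Two special cases

### 6.1. The flat torus

**Proposition 6.1.** *The matrix $\Sigma$ is positive definite.*

*Proof.* Let $M=\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$, so that $M_\tau=\mathbb R^n/2\pi\tau\mathbb Z^n$. Let $f$ have independent components with covariance
$$(2\pi\tau)^{-n}\sum_{\xi\in\tau^{-1}\mathbb Z^n}\rho(\xi)e^{i\langle\xi,x-y\rangle}.$$
For the Riemannian density, this is the random wave of the torus. For the Gaussian density, it is the convolution of a white noise with the periodization of a multiple of $e^{-|x|^2}$. In that case (H1)–(H3) hold with $u=0$, as in Section 3.1. So in both settings we can compute $\Sigma$ on this model.

Suppose that $\langle\Sigma b,b\rangle=0$, and take $\phi\equiv b$. Let $\Psi_\tau$ be the function of Section 5.1 for the whole field $f$; it does not depend on $x$. Let $\Psi$ be the one for the limit field $f_\infty$ on $\mathbb R^n$. The derivatives of $\Psi_\tau$ at $0$ converge to those of $\Psi$.

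*Step 1: the Taylor coefficients of $\Psi$.* Let $q\ge2$ be even, and let $(\zeta_l)$ be the standard basis of $\mathbb R^r$. Consider the tensor-valued polynomial
$$P_q(\xi_1,\dots,\xi_q)=\Big(\Psi^{(q)}(0)\big(j_0(e^{i\langle\xi_1,\cdot\rangle}\zeta_{l_1}),\dots,j_0(e^{i\langle\xi_q,\cdot\rangle}\zeta_{l_q})\big)\Big)_{l_1,\dots,l_q}.$$
Define $P_{q,\tau}$ in the same way from $\Psi_\tau$.

By the Hermite expansion, $\operatorname{Var}X$ is at least $1/q!$ times the squared Hilbert–Schmidt norm of the $q$-th derivative at $0$ of
$$h\mapsto\mathbb E[\nu_{f+h}(1)]=\int\Psi_\tau(j_xh)\,dx$$
on the Cameron–Martin space of $f$. After complexification, the non-zero functions $(2\pi\tau)^{-n/2}\sqrt{\rho(\xi)}\,e^{i\langle\xi,\cdot\rangle}\zeta_l$ form an orthonormal basis of this space. Hence
$$\tau^{-n}\operatorname{Var}X\ge c_q\,\tau^{-n(q-1)}\sum_{\xi_1+\dots+\xi_q=0}|P_{q,\tau}(\xi_1,\dots,\xi_q)|^2\prod_{i=1}^q\rho(\xi_i),$$
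with $\xi_i\in\tau^{-1}\mathbb Z^n$ and $c_q>0$.

The right-hand side is a Riemann sum on the subspace $H_q=\{\sum\xi_i=0\}$, while the left-hand side tends to $0$. So $P_q$ vanishes on $H_q\cap\Omega^q$. This set is open in $H_q$, and it is non-empty because $q$ is even and $\Omega$ is symmetric. Therefore $P_q$ vanishes on all of $H_q$.

Let $h:\mathbb T^n\to\mathbb R^r$ be smooth. Expanding $h$ in Fourier series, we get $\int_{\mathbb T^n}\Psi^{(q)}(0)(j_xh,\dots,j_xh)\,dx=0$ for every even $q\ge2$. Since $\Psi$ is even and entire, it follows that
$$\int_{\mathbb T^n}\Psi(j_xh)\,dx=(2\pi)^n\Psi(0).\tag{6.1}$$

*Step 2: large shifts.* Assume that $h$ vanishes transversally. Choose $\psi\in\mathcal C_c^\infty(\mathbb R^n)$ whose translates by $2\pi\mathbb Z^n$ sum to $1$. By (6.1) applied to $th$ and by (5.1),
$$(2\pi)^n\Psi(0)=\mathbb E[\nu_{th+f_\infty}(\psi)]=\mathbb E[\nu_{h+f_\infty/t}(\psi)].$$
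Let $t\to+\infty$, and consider the event that the $\mathcal C^3$ norm of $f_\infty$ near $\operatorname{supp}\psi$ is at most $\sqrt t$. On this event, $\nu_{h+f_\infty/t}(\psi)$ converges uniformly to $\nu_h(\psi)$, by Lemma 4.1 and a partition of unity. The complement has exponentially small probability, while $\|\nu_{th+f_\infty}(\psi)\|_2=O(t^C)$ by Lemma 4.3. We conclude that
$$\sum_jb_j\,\mathcal K_j(Z_h)(\mathbb T^n)=(2\pi)^n\Psi(0).$$

Taking for $h$ a non-zero constant gives $\Psi(0)=0$. Next, let $s\in(0,1)$. Choose $h$ equal to $(|x|^2-s^2,x_2,\dots,x_r)$ on the ball of radius $2$, with positive first component elsewhere. Then $Z_h$ is a round sphere of dimension $n-r$ and radius $s$, so
$$\sum_jb_j\,\mathcal K_j(\mathbb S^{n-r})(\mathbb S^{n-r})\,s^{n-r-2j}=0.$$
All the masses $\mathcal K_j(\mathbb S^{n-r})(\mathbb S^{n-r})$ are positive. Since $s$ is arbitrary, $b=0$. ∎

### 6.2. The round sphere

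We now prove the last assertion of Theorem 1.1. Let $M=\mathbb S^n$ with its unit round metric $g$, and let $\lambda=l(l+n-1)$. Then
$$N_\lambda=\frac{2l+n}{n!}\prod_{i=1}^{n-1}(l+i),\qquad\gamma_0\operatorname{Vol}(\mathbb S^n)=\frac2{n!}.$$
Expanding in powers of $l+\frac n2$ gives
$$\lambda_*=\Big(l+\frac n2\Big)^2-\frac{(n-1)(n-2)}{12}+O(l^{-2}).$$

The field is invariant under rotations. Normalize its components to have variance $1$. Their differentials then have covariance $\mu g$, where
$$\mu=\frac1{nN_\lambda}\sum_{\lambda_i\le\lambda}\lambda_i=\frac{l(l+n)}{n+2}=\frac{\lambda_*}{n+2}-\frac{2n-1}{12}+O(l^{-2}).\tag{6.2}$$
The second equality is checked by induction on $l$.

The Kac–Rice formula gives $\mathbb E[\operatorname{Vol}(Z)]=\mu^{r/2}\operatorname{Vol}(\mathbb S^{n-r})$. By (6.2), the error in Theorem 1.1 has exact order $\lambda^{r/2-1}$.

Assume now that $n-r$ is even. By the Gaussian kinematic formula [AT, Ch. 15], $\mathbb E[\chi(Z)]$ is a fixed linear combination of the Lipschitz–Killing curvatures of $(\mathbb S^n,\mu g)$. It is therefore a polynomial in $\sqrt\mu$. Kostlan polynomials of degree $d$ correspond to $\mu=d$, so Bürgisser's formula ([Bür]; see [Let, §6.2]) determines this polynomial:
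$$\mathbb E[\chi(Z)]=2\mu^{r/2}\sum_{p=0}^m\beta_p(1-\mu)^p,\qquad\beta_p=\frac{\Gamma(p+\frac r2)}{p!\,\Gamma(\frac r2)}.$$
With the convention $\beta_{-1}=0$, this equals
$$2(-1)^m\beta_m\,\mu^{n/2}\Big(1-\frac{m+\beta_{m-1}/\beta_m}{\mu}+O(\mu^{-2})\Big).$$
The correction in the parentheses is non-positive, and the one coming from (6.2) is negative. They cannot cancel, so the error in Theorem 1.1 has exact order $\lambda^{n/2-1}$. ∎

## Appendix A. Concerning Stein's method

The covariance identity below is Chatterjee's [Ch1]. The monotonicity argument is that of Shao and Zhang [SZ]; see also [LPe]. We use the notation $D_\alpha$, $D'_\alpha$ of Section 5.4 for an arbitrary finite family of independent variables.

**Lemma A.1.** *For square-integrable functions $H$ and $K$ of these variables,*
$$\operatorname{Cov}(H,K)=\tfrac12\sum_\alpha\mathbb E[D_\alpha H\,D'_\alpha K].\tag{A.1}$$
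*Assume that $\mathbb EH=0$, and set $T=\frac12\sum D_\alpha H\,D'_\alpha H$ and $T^*=\frac12\sum D_\alpha H\,|D'_\alpha H|$. Then $\mathbb ET^*=0$ and, for every $s>0$,*
$$\sup_t|\mathbb P(H\le t)-\Phi(t/s)|\le s^{-2}\big(\mathbb E|T-s^2|+4\,\mathbb E|T^*|\big).$$

*Proof.* By telescoping, $\operatorname{Cov}(H,K)=\sum_\alpha\mathbb E[H\,D'_\alpha K]$. Exchanging $v_\alpha$ and $v'_\alpha$ preserves the joint law. It turns $H$ into $H-D_\alpha H$, and changes the signs of $D_\alpha H$ and $D'_\alpha K$. This proves (A.1) and $\mathbb ET^*=0$.

By scaling, we may assume $s=1$. Let $k$ be the bounded solution of Stein's equation
$$k'(x)-xk(x)=\mathbf 1_{\{x\le t\}}-\Phi(t).\tag{A.2}$$
It satisfies $|k'|\le1$, and $k_1(x)=xk(x)$ is non-decreasing with $|k_1|\le1$; see [CGS, Lemma 2.3]. Thus $k'=k_1-k_2+\text{constant}$, where $k_2=\mathbf 1_{\{x>t\}}$ is also non-decreasing and bounded by $1$.

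Applying (A.1) to $k(H)$ and $H$ gives
$$\mathbb E[Hk(H)]=\mathbb E[Tk'(H)]+\tfrac12\sum_\alpha\mathbb E\Big[D'_\alpha H\int_{H-D_\alpha H}^H\big(k'(x)-k'(H)\big)dx\Big].$$
By monotonicity, the contribution of $k_i$ to the last term is at most, in absolute value,
$$\tfrac12\sum_\alpha\mathbb E\Big[|D'_\alpha H|\,D_\alpha H\,\big(k_i(H)-k_i(H-D_\alpha H)\big)\Big].$$
By the same exchange as above, this equals $2\,\mathbb E[T^*k_i(H)]\le2\,\mathbb E|T^*|$. We conclude by evaluating (A.2) at $H$ and taking expectations. ∎
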